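\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Condition}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\FC}{\mathcal{FC}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
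\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Uniqueness of equilibrium dynamics for cluster point processes on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the distribution $\mu_t$ of the point process obtained from an arbitrary random configuration in a Riemannian manifold $X$ by moving its points along independent Brownian paths for time $t$. Cluster measures with arbitrary centres and Gaussian offspring are of this form. Assuming only that the Ricci curvature of $X$ is bounded below and that $\mu_t$ has finite local second moments, we prove that the Dirichlet operator of $\mu_t$ is essentially self-adjoint on smooth cylinder functions for almost every $t$, and Markov unique for all but countably many $t$. No smoothness, stationarity or decay of correlations is required of the centres. Exceptional values cannot be ruled out: for any countable set, there is a Cox process of centres in $\RR^d$ for which Markov uniqueness fails at every $t$ in that set. The proofs rest on a variational problem whose value is monotone in $t$.

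\medskip
\noindent\textit{MSC\,2020:} Primary 60J46; Secondary 31C25, 47B25, 58J65, 60G55
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:1}

An equilibrium state of infinitely many identical particles in a Riemannian manifold $X$ is a probability measure $\mu$ on the \textit{configuration space} $\varGamma_X$. Albeverio, Kondratiev and R\"ockner \cite{AKR1,AKR2} showed how such a state gives rise to a stochastic dynamics. If $\mu$ satisfies an integration-by-parts (IBP) formula with logarithmic derivative $\beta$, then the \textit{Dirichlet operator}
\begin{equation}\label{eq:H-intro}
HF(\gamma)=-\sum_{y\in\gamma}\bigl(\Delta_yF(\gamma)+\beta(y,\gamma)\cdot\nabla_yF(\gamma)\bigr)
\end{equation}
is symmetric in $L^2(\mu)$ on smooth cylinder functions. Its Friedrichs extension generates a $\mu$-reversible diffusion (see also \cite{MR}), in which every particle performs a Brownian motion with drift $\beta$.

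This construction does not show that formula \eqref{eq:H-intro} determines the dynamics, because the choice of an extension may conceal a boundary condition at infinity. One therefore asks whether $H$ has only one self-adjoint extension (\textit{strong uniqueness}, or essential self-adjointness), or at least only one that generates a Markov semigroup (\textit{Markov uniqueness}). In infinite dimensions both properties may fail; see Eberle \cite{Eb}.

On configuration spaces, strong uniqueness was proved for Poisson measures in \cite{AKR1} (see also \cite[\S\,3.2]{Ro}). For Gibbs measures with smooth, rapidly decaying pair potentials it was obtained by Choi, Park and Yoo \cite{CPY}; see also Fritz \cite{Fr}. The related problem of identifying two natural Dirichlet forms was solved by Tanemura \cite{Ta} for hard balls, and by Kawamoto, Osada and Tanemura \cite{KOT} for systems whose stochastic equation has a unique solution. The latter paper asks for conditions that ensure Markov uniqueness. These results use an explicit interaction and control the influence of distant particles.

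No such control is available for \textit{cluster point processes}, in which random clusters are attached to the points of an unobserved configuration of centres. Bogachev and Daletskii constructed the equilibrium dynamics for Poisson centres \cite{BD1}, for Gibbs centres \cite{BD2}, and for arbitrary centres on a manifold \cite{BD3}. The drift in this setting is a posterior mean: to compute it, one has to infer from the whole configuration where each point came from. It may depend on the configuration at infinity, and even a lattice with Gaussian displacements undergoes a phase transition as the variance changes \cite{PS}. We know of no earlier uniqueness theorem for cluster measures with general centres.

In the present paper we solve the uniqueness problem for generic values of the cluster width. Take any random configuration, for instance any cluster process, and let its points perform independent Brownian motions for time $t$. Let $\mu_t$ be the resulting distribution and $H_t$ its Dirichlet operator. If the Ricci curvature of $X$ is bounded below and the measures $\mu_t$ have finite local second moments, then
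\begin{itemize}
\item $H_t$ is \textit{essentially self-adjoint for Lebesgue-almost every} $t$ (Theorem \ref{th:strong});
\item $H_t$ is \textit{Markov unique for all but countably many} $t$ (Theorem \ref{th:markov}).
\end{itemize}
Nothing else is assumed about the initial configuration. The second statement is optimal: \textit{any countable set can consist of values of $t$ at which Markov uniqueness fails} (Theorem \ref{th:example}). In particular, the hypotheses under which the dynamics was constructed in \cite{BD3} do not make it unique.

The proofs use no estimates on the dependence of the drift on distant particles. Instead, we compare the operators $H_t$ for different $t$. The resolvent of $H_t$ solves a minimisation problem, and Bochner's formula shows that the minimum increases with $t$ at a rate that controls the Hessians of suitable approximate minimisers. A bounded monotone function cannot increase quickly at most points, and the resulting Hessian bound places the resolvent in the minimal domain of $H_t$. Extracting an a priori bound for almost every value of a parameter in this way goes back to Struwe's monotonicity trick \cite{St}. The Bochner computation is that of Bakry and \'Emery \cite{BE}, and the use of exponential test functions follows \cite{AKR1}.

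The paper is organised as follows. Section \ref{sec:2} introduces the measures $\mu_t$. In Section \ref{sec:3} we define their Dirichlet operators and prove the two estimates on which the argument is based. Section \ref{sec:4} contains the uniqueness theorems and their consequences for the martingale problem and for irreducibility. Examples, including those with exceptional values of $t$, are given in Section \ref{sec:5}. The Appendix identifies the largest Markovian extension of $H_t$.

\section{Configuration spaces and measures}\label{sec:2}

\subsection{General setup: the manifold and its heat kernel}\label{sec:2.1}

Let $X$ be a connected complete Riemannian manifold of dimension $d\ge1$, without boundary and with volume element $\rd y$.

\begin{condition}\label{cond:ric}
There is a constant $K\ge0$ such that $\Ric\ge-K$.
\end{condition}

Denote by $P_t=e^{t\Delta}$ the heat semigroup and by $p_t(x,y)$ its kernel, which is smooth and strictly positive. We use the following standard consequences of Condition \ref{cond:ric}.
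\begin{itemize}
\item[(H1)] We have $P_t1=1$. For $\psi\in C_0^\infty(X)$, we have $\Delta P_t\psi=P_t\Delta\psi$ and $|\nabla P_t\psi|\le e^{Kt}P_t|\nabla\psi|$ (see \cite{Ba}).
\item[(H2)] The Li--Yau inequality \cite{LY} holds:
\[
|\nabla_y\log p_t(x,y)|^2-2\,\partial_t\log p_t(x,y)\le C_d\,(K+1/t).
\]
\item[(H3)] For a compact $B\subset X$ and $0<t_0\le t_1<t'$, the Harnack inequality \cite{LY} gives
\[
p_t(x,y)\le C\,p_{t'}(x,y'),\qquad x\in X,\quad y,y'\in B,\quad t\in[t_0,t_1].
\]
By interior parabolic estimates, every $y$-derivative of $p_t(x,y)$ obeys a bound of the same form.
\item[(H4)] There are functions $\chi_n\in C_0^\infty(X)$ with $0\le\chi_n\le1$, equal to $1$ on any given compact set for large $n$, such that $|\nabla\chi_n|+|\Delta\chi_n|$ is uniformly bounded (see \cite[Ch.~I, \S\,4]{SY}).
\end{itemize}
The letter $C$ stands for finite constants that may change from line to line.

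\begin{lemma}\label{lm:hardy}
For each $t>0$ there is a constant $C_t$ such that, for all $x\in X$ and all locally Lipschitz functions $u$,
\begin{equation}\label{eq:hardy}
\int_X u^2\,|\nabla_y\log p_t(x,y)|^2\,p_t(x,y)\,\rd y\le C_t\int_X\bigl(u^2+|\nabla u|^2\bigr)\,p_t(x,y)\,\rd y .
\end{equation}
\end{lemma}

\begin{proof}
Put $p=p_t(x,\cdot)$ and $\ell=\log p$. Since $\partial_t\ell=\Delta\ell+|\nabla\ell|^2$, (H2) gives $\Delta\ell\ge-\frac12|\nabla\ell|^2-C$. If $u$ has compact support, then $\Div(u^2p\nabla\ell)$ has zero integral, whence
\[
\frac12\int u^2|\nabla\ell|^2p\le C\int u^2p+2\int|u|\,|\nabla u|\,|\nabla\ell|\,p .
\]
The last term is at most $\frac14\int u^2|\nabla\ell|^2p+4\int|\nabla u|^2p$, and \eqref{eq:hardy} follows. For general $u$, apply this to $\chi_nu$ and use Fatou's lemma.
\end{proof}

\subsection{Cluster point processes with Brownian displacements}\label{sec:2.2}

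The configuration space $\varGamma_X$ consists of the locally finite subsets $\gamma\subset X$, identified with their counting measures. We write $\langle\varphi,\gamma\rangle=\sum_{y\in\gamma}\varphi(y)$ and use the $\sigma$-algebra generated by these functions with $\varphi\in C_0^\infty(X)$.

Let $\xi=(x_j)$ be a random finite or infinite sequence in $X$, whose terms we call the \textit{initial points}. Its law is arbitrary, and repetitions are allowed. Given $\xi$, let $Y_j(t)$ be independent Brownian motions with generator $\Delta$ and $Y_j(0)=x_j$. Set
\[
\gamma_t:=\sum_j\delta_{Y_j(t)},\qquad t>0 .
\]
Expectation is denoted by $\EE$.

\begin{condition}\label{cond:mom}
There is $T\in(0,\infty]$ such that $\EE\,\gamma_t(B)^2<\infty$ for all $t\in(0,T)$ and all compact $B\subset X$.
\end{condition}

Conditions \ref{cond:ric} and \ref{cond:mom} are in force throughout. For $t\in(0,T)$ the configuration $\gamma_t$ is almost surely (a.s.)\ locally finite and has no multiple points. We denote its law on $\varGamma_X$ by $\mu_t$, and the norm and inner product of $L^2(\mu_t)$ by $\|\cdot\|_t$ and $(\cdot,\cdot)_t$. By (H3), $\EE\,\gamma_t(B)$ is locally bounded in $t\in(0,T)$.

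\begin{remark}
Suppose that $\xi$ lists the points of a cluster process with centre distribution $\mu$ and cluster distributions $\eta_x$, as in \cite{BD3}. Then $\mu_t$ is the cluster measure with the same centres, and with cluster distributions obtained from $\eta_x$ by applying the heat kernel in each coordinate. Note that $t$ is a parameter of the measure. The time variable of the equilibrium dynamics will be called $r$.
\end{remark}

Let $\bP_sf(\gamma)$ be the expected value of $f$ at the configuration obtained from $\gamma$ by independent Brownian motions of duration $s$. By the Markov property,
\begin{equation}\label{eq:P}
\EE\bigl[f(\gamma_{t+s})\,\big|\,\xi,(Y_j(t))_j\bigr]=\bP_sf(\gamma_t),\qquad 0<t\le t+s<T .
\end{equation}
Hence $\bP_s$ is a contraction from $L^2(\mu_{t+s})$ to $L^2(\mu_t)$, and $\bP_s\bP_{s'}=\bP_{s+s'}$.

\section{Dirichlet operators of cluster measures}\label{sec:3}

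\subsection{Differentiable functions on configuration spaces}\label{sec:3.1}

Let $\FC$ be the algebra of \textit{cylinder functions}
\[
F(\gamma)=f(\langle\varphi_1,\gamma\rangle,\dots,\langle\varphi_m,\gamma\rangle),\qquad f\in C_b^\infty(\RR^m),\quad\varphi_k\in C_0^\infty(X).
\]
When $t$ is fixed, functions under the sign $\EE$ are evaluated at $\gamma_t$, and we abbreviate $Y_j=Y_j(t)$. The symbols $\nabla_j$ and $\Delta_j$ refer to differentiation in the position of the $j$-th point. Put $|\nabla g|^2=\sum_j|\nabla_jg|^2$ and
\[
\cE_t(g):=\EE\,|\nabla g|^2,\qquad \mathcal{S}_t(g):=\EE\sum_{j,k}|\nabla_j\nabla_kg|^2 ,
\]
where $\nabla_j\nabla_j$ is the Riemannian Hessian and the norms are Hilbert--Schmidt norms. The bilinear form corresponding to $\cE_t$ is denoted by the same letter.

For $\varphi\in C_0^\infty(X)$ with $\varphi\ge0$, set $\psi=e^{-\varphi}-1$. The \textit{exponential function}
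\[
e^{-\langle\varphi,\gamma\rangle}=\Pi_\psi(\gamma):=\prod_{y\in\gamma}(1+\psi(y))
\]
belongs to $\FC$. Let $\cA$ be the linear span of the exponential functions. By independence,
\begin{equation}\label{eq:PPi}
\bP_s\Pi_\psi=\Pi_{P_s\psi}.
\end{equation}

\begin{lemma}\label{lm:dense}
\textup{(a)} For each $t\in(0,T)$, the space $\cA$ is dense in $\FC$ with respect to the norm $(\|\cdot\|_t^2+\cE_t(\cdot))^{1/2}$.

\textup{(b)} There is a countable set $\cA'$ of exponential functions such that, for each $t\in(0,T)$, the functions $\bP_{\tau-t}F$ with $F\in\cA'$ and rational $\tau\in(t,T)$ span a dense subspace of $L^2(\mu_t)$.
\end{lemma}

\begin{proof}
(a) Let $F\in\FC$. Writing each $\varphi_k$ as a difference of non-negative test functions, we may assume that $\varphi_k\ge0$. Since $|\nabla F|^2\le C\gamma(B)$ for a compact $B$, dominated convergence allows us to assume also that $f$ has compact support. On $[0,\infty)^m$ we then have $f(a)=\tilde f(e^{-a_1},\dots,e^{-a_m})$ with $\tilde f$ smooth on $[0,1]^m$. It remains to approximate $\tilde f$ by polynomials in the $C^1$-norm.

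(b) Choose a countable set of non-negative test functions that contains $0$, is closed under addition and generates the $\sigma$-algebra of $\varGamma_X$. By the monotone class theorem, the corresponding exponential functions span a dense subspace of every $L^2(\mu_t)$. For $F=\Pi_\psi$, formula \eqref{eq:PPi} gives
\[
\EE\,|\bP_{\tau-t}F-F|\le\EE\sum_j|P_{\tau-t}\psi-\psi|(Y_j)\le C\int_t^\tau\EE\,\gamma_s(\supp\psi)\,\rd s .
\]
The integrand on the left is at most $1$, so $\bP_{\tau-t}F\to F$ in $L^2(\mu_t)$ as $\tau\downarrow t$.
\end{proof}

\subsection{Integration by parts and a second-order estimate}\label{sec:3.2}

Fix $t\in(0,T)$. Given $\xi$, the points $Y_j$ are independent, with densities $p_t(x_j,\cdot)$. Put
\[
b_j:=\nabla_y\log p_t(x_j,y)\big|_{y=Y_j},\qquad L_j:=\Delta_j+b_j\cdot\nabla_j .
\]
By Lemma \ref{lm:hardy}, $\EE[|b_j|^2\,|\,\xi]\le C_t$. Using the cutoffs $\chi_n$, we therefore obtain the one-particle IBP formula
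\begin{equation}\label{eq:ibp1}
\EE\bigl[v(Y_j)\,L_ju(Y_j)\,\big|\,\xi\bigr]=-\EE\bigl[\nabla v(Y_j)\cdot\nabla u(Y_j)\,\big|\,\xi\bigr]
\end{equation}
for smooth $u,v$ such that $u$, $\nabla u$, $\Delta u$, $v$ and $\nabla v$ are bounded.

\begin{lemma}\label{lm:series}
Let $g$ be a linear combination of functions from $\FC$ and from $\bP_s\cA$, where $0\le s<T-t$. Then $\cE_t(g)<\infty$, the series $\hat H_tg:=-\sum_jL_jg$ converges in mean square, and
\begin{equation}\label{eq:orth}
\EE\,|\hat H_tg|^2=\EE\sum_j|L_jg|^2+\EE\sum_{j\ne k}|\nabla_j\nabla_kg|^2<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $g\in\bP_s\cA$, or that $g\in\FC$ and $s=0$. By \eqref{eq:PPi} and (H1), there is $\zeta\in C_0^\infty(X)$ with $0\le\zeta\le1$ such that, with $h=P_s\zeta$,
\begin{equation}\label{eq:dom}
|\nabla_jg|+|\Delta_jg|\le Ch(Y_j),\qquad|\nabla_j\nabla_kg|\le Ch(Y_j)h(Y_k)\quad(j\ne k).
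\end{equation}
Let $B=\supp\zeta$. By (H1), $h^2+|\nabla h|^2\le CP_s\mathbf 1_B$. Lemma \ref{lm:hardy} and Jensen's inequality now yield
\begin{equation}\label{eq:dom2}
\EE\sum_j(1+|b_j|^2)\,h(Y_j)^2\le C\,\EE\,\gamma_{t+s}(B),\qquad
\EE\Bigl(\sum_jh(Y_j)\Bigr)^2\le\EE\,\gamma_{t+s}(B)^2 .
\end{equation}
Thus $\cE_t(g)$ and the right-hand side of \eqref{eq:orth} are finite, and the same is true for linear combinations.

For $j\ne k$, apply \eqref{eq:ibp1} first in the $j$-th and then in the $k$-th variable:
\[
\EE[L_jg\,L_kg]=-\EE[\nabla_jg\cdot L_k\nabla_jg]=\EE\,|\nabla_k\nabla_jg|^2 .
\]
This proves \eqref{eq:orth} for sums over any finite set of indices. Convergence of the series and the full identity follow.
\end{proof}

\begin{definition}
The \textit{Dirichlet operator} of $\mu_t$ is
\[
H_tF(\gamma_t):=\EE[\hat H_tF\,|\,\gamma_t],\qquad F\in\FC .
\]
\end{definition}

It has the form \eqref{eq:H-intro}, where $\beta(y,\gamma)$ is the conditional expectation, given $\gamma_t=\gamma$, of the vector $b_j$ attached to the point $y$. By \eqref{eq:ibp1},
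\[
(H_tF,G)_t=\cE_t(F,G),\qquad F,G\in\FC ,
\]
so $H_t$ is the operator associated with the pre-Dirichlet form studied in \cite{BD3}. It is symmetric and non-negative. Let $\bar H_t$ be its closure and $H_t^{\rm F}\supset\bar H_t$ its Friedrichs extension. The closure of the form $(\cE_t,\FC)$ is a Dirichlet form; we denote it by $(\cE_t,\cD_t)$.

\begin{proposition}\label{pr:meyer}
Let $g\in\bP_s\cA$ with $0\le s<T-t$. Then $g$ belongs to the domain of $\bar H_t$, its energy as an element of $\cD_t$ equals $\EE|\nabla g|^2$, and
\begin{equation}\label{eq:meyer}
\|\bar H_tg\|_t^2\le C_t\bigl(\cE_t(g)+\mathcal S_t(g)\bigr),
\end{equation}
where $C_t$ depends only on $d$, $K$ and $t$.
\end{proposition}

\begin{proof}
Consider $g=\Pi_u$ with $u=P_s\psi$, and set $g_n=\Pi_{\chi_nu}$. The function $\chi_nu$ is smooth, has compact support and takes values in $(-1,0]$, so $g_n\in\cA\subset\FC$. By (H1) and (H4), the bounds \eqref{eq:dom} hold for $g_n$ uniformly in $n$. Moreover, $g_n$ and each of the derivatives in \eqref{eq:dom} converge a.s.\ to those of $g$. By \eqref{eq:dom2}, dominated convergence, and identity \eqref{eq:orth} applied to $g-g_n$,
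\[
\|g-g_n\|_t^2+\EE\,|\nabla(g-g_n)|^2+\EE\,|\hat H_t(g-g_n)|^2\to0 .
\]
By linearity, the first two assertions hold for all $g\in\bP_s\cA$, and $\bar H_tg=\EE[\hat H_tg\,|\,\gamma_t]$.

Finally, apply Lemma \ref{lm:hardy} in the $j$-th variable to the function $|\nabla_jg|$:
\[
\EE\,|L_jg|^2\le2d\,\EE\,|\nabla_j\nabla_jg|^2+2\,\EE\,|b_j|^2|\nabla_jg|^2\le C_t\,\EE\bigl(|\nabla_jg|^2+|\nabla_j\nabla_jg|^2\bigr).
\]
Substituting this into \eqref{eq:orth} and using Jensen's inequality, we get \eqref{eq:meyer}.
\end{proof}

\subsection{Energy along the heat flow}\label{sec:3.3}

The quantity $\mathcal S_t$ in \eqref{eq:meyer} is also what drives the growth of energy under the heat flow.

\begin{lemma}\label{lm:bochner}
Let $f\in\cA$ and $t'\in(0,T)$, and put $g_s=\bP_{t'-s}f$. Then for $0<t<t''\le t'$,
\begin{gather}
\label{eq:bochner}
e^{2Kt}\cE_t(g_t)+2\int_t^{t''}\mathcal S_s(g_s)\,\rd s\le e^{2Kt''}\cE_{t''}(g_{t''}),\\
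\label{eq:var}
2\int_t^{t'}\cE_s(g_s)\,\rd s\le\|f\|_{t'}^2 .
\end{gather}
\end{lemma}

\begin{proof}
Condition on $\xi$, and let $g^{(n)}_s$ be obtained from $g_s$ by keeping only the first $n$ factors in each product \eqref{eq:PPi}. This is a bounded smooth function on $X^n$ with bounded gradient, and it solves $(\partial_s+\Delta)g^{(n)}_s=0$. The Ricci curvature of $X^n$ is also at least $-K$, so Bochner's formula gives
\[
(\partial_s+\Delta)\bigl(e^{2Ks}|\nabla g^{(n)}_s|^2\bigr)\ge2\,|\nabla^2g^{(n)}_s|^2 .
\]
In addition, $(\partial_s+\Delta)(g^{(n)}_s)^2=2|\nabla g^{(n)}_s|^2$. Apply It\^o's formula along $(Y_1(s),\dots,Y_n(s))$, stopped on leaving a large compact set, and then remove the stopping. This is legitimate because the process does not explode and both functions are bounded. We obtain \eqref{eq:bochner} and \eqref{eq:var} for $g^{(n)}$.

As $n\to\infty$, each derivative of $g^{(n)}_s$ converges a.s.\ to the corresponding derivative of $g_s$. Use Fatou's lemma on the left-hand sides, and dominated convergence, based on \eqref{eq:dom} and \eqref{eq:dom2}, on the right-hand sides.
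\end{proof}

\section{Strong uniqueness and Markov uniqueness}\label{sec:4}

\subsection{A monotone variational problem}\label{sec:4.1}

Fix $F\in\cA'$ and a rational $\tau\in(0,T)$. For $t\in(0,\tau]$, put $F_t:=\bP_{\tau-t}F$ and
\[
Q_t(g):=\|g-F_t\|_t^2+e^{2Kt}\cE_t(g),\qquad J(t):=\min_{g\in\cD_t}Q_t(g).
\]
Taking $g=0$ shows that $0\le J\le1$. The unique minimiser is
\[
f_t^*:=(1+e^{2Kt}H_t^{\rm F})^{-1}F_t ,
\]
and
\begin{equation}\label{eq:coercive}
\|g-f_t^*\|_t^2\le Q_t(g)-J(t),\qquad g\in\cD_t .
\end{equation}
By Lemma \ref{lm:dense}(a), $J(t)$ is also the infimum of $Q_t$ over $\cA$.

\begin{lemma}\label{lm:monotone}
For $f\in\cA$ and $0<t<t'\le\tau$,
\begin{equation}\label{eq:monotone}
J(t)+2\int_t^{t'}\mathcal S_s(\bP_{t'-s}f)\,\rd s
\le Q_t(\bP_{t'-t}f)+2\int_t^{t'}\mathcal S_s(\bP_{t'-s}f)\,\rd s\le Q_{t'}(f).
\end{equation}
In particular, $J$ is non-decreasing.
\end{lemma}

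\begin{proof}
The first inequality holds because $\bP_{t'-t}f\in\cD_t$ by Proposition \ref{pr:meyer}. Since $F_t=\bP_{t'-t}F_{t'}$, we have $\|\bP_{t'-t}f-F_t\|_t\le\|f-F_{t'}\|_{t'}$. Adding \eqref{eq:bochner} with $t''=t'$ gives the second inequality. Monotonicity follows on taking the infimum over $f$.
\end{proof}

\subsection{Essential self-adjointness}\label{sec:4.2}

We can now prove the main result of the paper.

\begin{theorem}\label{th:strong}
Under Conditions \textup{\ref{cond:ric}} and \textup{\ref{cond:mom}}, the operator $(H_t,\FC)$ is essentially self-adjoint in $L^2(\varGamma_X,\mu_t)$ for Lebesgue-almost every $t\in(0,T)$.
\end{theorem}

\begin{proof}
Fix $F$ and $\tau$ as in Section \ref{sec:4.1}, and put $J(0)=0$. For $n\in\NN$ let $t_k=k\tau/n$, and choose $f_1,\dots,f_n\in\cA$ with $Q_{t_k}(f_k)\le J(t_k)+n^{-2}$. Define
\[
g^n_t:=\bP_{t_k-t}f_k,\qquad t_{k-1}<t\le t_k .
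\]
For such $t$, Lemma \ref{lm:monotone} gives
\begin{gather}
\label{eq:nearmin}
Q_t(g^n_t)\le J(t_k)+n^{-2},\\
\notag
2\int_t^{t_k}\mathcal S_s(g^n_s)\,\rd s\le J(t_k)-J(t_{k-1})+n^{-2}.
\end{gather}
Let $t\downarrow t_{k-1}$ in the second inequality and sum over $k$. The sum telescopes, so
\[
\int_0^\tau\mathcal S_s(g^n_s)\,\rd s\le1\qquad\text{for all }n .
\]
By Fatou's lemma, almost every $t\in(0,\tau)$ satisfies
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\mathcal S_t(g^n_t)<\infty .
\end{equation}

Let $t$ be a continuity point of $J$ at which \eqref{eq:liminf} holds. By \eqref{eq:nearmin}, $Q_t(g^n_t)\to J(t)$. Hence $\cE_t(g^n_t)$ is bounded, and $g^n_t\to f_t^*$ in $L^2(\mu_t)$ by \eqref{eq:coercive}. By Proposition \ref{pr:meyer} and \eqref{eq:liminf}, the functions $\bar H_tg^n_t$ are bounded in $L^2(\mu_t)$ along a subsequence. The graph of $\bar H_t$ is weakly closed, so $f_t^*$ lies in the domain of $\bar H_t$. Since $\bar H_t\subset H_t^{\rm F}$, we conclude that
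\[
\bP_{\tau-t}F=(1+e^{2Kt}\bar H_t)f_t^* .
\]

There are countably many pairs $(F,\tau)$. Therefore, for almost every $t$, the range of $1+e^{2Kt}\bar H_t$ contains $\bP_{\tau-t}F$ for all $F\in\cA'$ and all rational $\tau\in(t,T)$. By Lemma \ref{lm:dense}(b) this range is dense. As $H_t$ is symmetric and non-negative, it is essentially self-adjoint.
\end{proof}

In probabilistic terms, Theorem \ref{th:strong} says that the martingale problem for $H_t$ is uniquely solvable. Neither reversibility nor the Markov property has to be assumed.

\begin{corollary}\label{cor:mart}
Let $H_t$ be essentially self-adjoint. Let $(\mathbf X_r)_{r\ge0}$ be a measurable configuration-valued process such that
\begin{enumerate}
\item[\rm(i)] the law of $\mathbf X_r$ has a density with respect to $\mu_t$, whose $L^2(\mu_t)$-norm is locally bounded in $r$;
\item[\rm(ii)] $G(\mathbf X_r)+\int_0^rH_tG(\mathbf X_s)\,\rd s$ is a martingale for every $G\in\FC$.
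\end{enumerate}
Then $\mathbf X$ is a Markov process with transition semigroup $e^{-r\bar H_t}$.
\end{corollary}

\begin{proof}
Let $Z$ be a bounded function of the path up to time $r_0$. By (i), there are $u_r\in L^2(\mu_t)$, locally bounded in norm, with $(u_r,G)_t=\EE[Z\,G(\mathbf X_r)]$. By (ii),
\[
(u_r-u_{r_0},G)_t=-\int_{r_0}^r(u_s,\bar H_tG)_t\,\rd s,\qquad r\ge r_0,
\]
for $G\in\FC$, and hence for all $G$ in the domain of $\bar H_t$. On each spectral subspace where $\bar H_t$ is bounded, this is a linear equation with a unique solution. Thus $u_r=e^{-(r-r_0)\bar H_t}u_{r_0}$, which is the assertion.
\end{proof}

\subsection{Markov uniqueness}\label{sec:4.3}

Write $\gamma_t^j:=\gamma_t-\delta_{Y_j(t)}$.

\begin{definition}\label{def:W}
The \textit{weak Sobolev space} $\cW_t$ consists of those $f\in L^2(\mu_t)$ such that, a.s.\ and for each $j$, the function $y\mapsto f(\gamma_t^j+\delta_y)$ belongs to $H^1_{\rm loc}(X)$, and
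\[
\cE_t^+(f):=\EE\sum_j|\nabla_jf|^2<\infty .
\]
\end{definition}

Since the densities $p_t(x_j,\cdot)$ are continuous and positive, this definition does not depend on the version of $f$, and $(\cE_t^+,\cW_t)$ is a closed Markovian form. Integrating by parts in each variable gives $\cE_t^+(f,G)=(f,H_tG)_t$ for $f\in\cW_t$ and $G\in\FC$. Thus $\cE_t^+$ extends $\cE_t$, and its generator $H_t^+$ is a Markovian self-adjoint extension of $H_t$. It is the largest one, in the following sense.

\begin{proposition}\label{pr:max}
If $(\cE',\cD')$ is a Dirichlet form in $L^2(\mu_t)$ whose generator extends $H_t$, then $\cD'\subset\cW_t$.
\end{proposition}

The proof is given in Appendix \ref{ap:1}. Every such form extends $(\cE_t,\cD_t)$, so \textit{Markov uniqueness holds if and only if} $\cW_t=\cD_t$. The next lemma shows that an arbitrarily short piece of the heat flow closes the gap between these spaces.

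\begin{lemma}\label{lm:smooth}
Let $0<t<t'<T$ and $f\in\cW_{t'}$. Then $\bP_{t'-t}f\in\cD_t$ and
\[
e^{2Kt}\cE_t(\bP_{t'-t}f)\le e^{2Kt'}\cE^+_{t'}(f).
\]
\end{lemma}

\begin{proof}
Put $\varepsilon=t'-t$. For $g\in\cA$, inequalities \eqref{eq:bochner} and \eqref{eq:var} give
\[
2\varepsilon e^{-2K\varepsilon}\cE_t(\bP_\varepsilon g)\le\|g\|_{t'}^2 .
\]
As $\cA$ is dense in $L^2(\mu_{t'})$ and $\cE_t$ is closed, $\bP_\varepsilon$ maps the whole of $L^2(\mu_{t'})$ into $\cD_t$.

Let $H^1(p_s)$ be the Sobolev space on $X$ with weight $p_s(x,\cdot)$. By (H1), for $u\in C_0^\infty(X)$,
\begin{equation}\label{eq:one}
\int|\nabla P_\varepsilon u|^2\,p_t(x,y)\,\rd y\le e^{2K\varepsilon}\int|\nabla u|^2\,p_{t'}(x,y)\,\rd y .
\end{equation}
Cutting off with $\chi_n$ and mollifying shows that $C_0^\infty(X)$ is dense in $H^1(p_{t'})$. Hence \eqref{eq:one} holds for all $u\in H^1(p_{t'})$.

Now fix $j$, take $x=x_j$, and set
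\[
u(y):=\EE\bigl[f(\gamma^j_{t'}+\delta_y)\,\big|\,\xi,(Y_k(t))_{k\ne j}\bigr].
\]
By Jensen's inequality, $u\in H^1(p_{t'})$ a.s., and $\EE\int|\nabla u|^2p_{t'}\le\EE\,|\nabla_jf(\gamma_{t'})|^2$. By independence, $\bP_\varepsilon f(\gamma_t^j+\delta_y)=P_\varepsilon u(y)$ for almost all $y$. Apply \eqref{eq:one}, take expectations and sum over $j$. This gives $\cE_t^+(\bP_\varepsilon f)\le e^{2K\varepsilon}\cE^+_{t'}(f)$, and $\cE_t^+=\cE_t$ on $\cD_t$.
\end{proof}

\begin{theorem}\label{th:markov}
Under Conditions \textup{\ref{cond:ric}} and \textup{\ref{cond:mom}}, we have $\cW_t=\cD_t$ for all $t\in(0,T)$ outside an at most countable set. For these $t$, the Friedrichs extension is the only Markovian self-adjoint extension of $(H_t,\FC)$.
\end{theorem}

\begin{proof}
The countably many monotone functions $J$ of Section \ref{sec:4.1} have at most countably many discontinuities in total. Let $t'$ be none of these, and fix $F\in\cA'$ and a rational $\tau\in(t',T)$. For $f\in\cW_{t'}$ and $t<t'$, Lemma \ref{lm:smooth} gives
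\[
\|f-F_{t'}\|_{t'}^2+e^{2Kt'}\cE^+_{t'}(f)\ge Q_t(\bP_{t'-t}f)\ge J(t).
\]
Letting $t\uparrow t'$, we see that the left-hand side is at least $J(t')$. Thus $f^*_{t'}\in\cD_{t'}$ minimises it over the larger space $\cW_{t'}$ as well. The minimiser is unique, so
\[
(1+e^{2Kt'}H^+_{t'})^{-1}F_{t'}=(1+e^{2Kt'}H^{\rm F}_{t'})^{-1}F_{t'} .
\]
By Lemma \ref{lm:dense}(b) the two resolvents coincide, and therefore $\cW_{t'}=\cD_{t'}$. The second assertion follows from Proposition \ref{pr:max}.
\end{proof}

\subsection{On the irreducibility of the Dirichlet form}\label{sec:4.4}

It is asked in \cite{BD3} how the irreducibility of the Dirichlet form depends on the centres. Outside the exceptional set, the kernel of the form is exactly the information about the initial points that can be recovered from the observed configuration.

\begin{corollary}\label{cor:ker}
For all but countably many $t\in(0,T)$, a function $f\in L^2(\mu_t)$ belongs to $\cD_t$ and has $\cE_t(f)=0$ if and only if $f(\gamma_t)$ is a.s.\ equal to a function of $\xi$.
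\end{corollary}

\begin{proof}
By Theorem \ref{th:markov} we may replace $\cE_t$ by $\cE_t^+$. As $X$ is connected, $\cE_t^+(f)=0$ means that, given $\xi$, the variable $f(\gamma_t)$ is a.s.\ unaffected by resampling any one of the independent points $Y_j$. By Kolmogorov's zero--one law, this holds if and only if $f(\gamma_t)$ is conditionally constant.
\end{proof}

\section{Examples}\label{sec:5}

The only hypothesis on the initial points is Condition \ref{cond:mom}, and it holds under a very weak growth restriction. Fix $o\in X$, and let $\xi(B)$ be the number of initial points in $B$, counted with multiplicity.

\begin{proposition}\label{pr:growth}
Suppose that $\EE\,\xi(B_R(o))^2\le C_\varepsilon\,e^{\varepsilon R^2}$ for all $\varepsilon,R>0$. Then Condition \textup{\ref{cond:mom}} holds with $T=\infty$.
\end{proposition}

\begin{proof}
The Gaussian upper bound of \cite{LY} and volume comparison give
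\[
P_t\mathbf 1_B(x)\le C\exp\bigl(-\operatorname{dist}(x,o)^2/6t\bigr),
\]
where $C$ depends on $t$ and on the compact set $B$. Decomposing $X$ into annuli and using Minkowski's inequality, we find that $m:=\sum_jP_t\mathbf 1_B(x_j)$ is square integrable. Given $\xi$, the number $\gamma_t(B)$ is a sum of independent Bernoulli variables with total mean $m$. Hence $\EE\,\gamma_t(B)^2\le\EE(m+m^2)<\infty$.
\end{proof}

\subsection{Euclidean spaces, Lie groups and homogeneous manifolds}\label{sec:5.1}

\begin{example}
In $X=\RR^d$, the displacements are Gaussian with variance $2t$ in each coordinate. Take any stationary centre process with finite local second moments, such as a Poisson, Gibbs or determinantal process with this property. Repeat each centre an independent, identically distributed number of times, with finite variance. Theorems \ref{th:strong} and \ref{th:markov} apply to the resulting cluster measures at any density. Poisson centres with Poisson multiplicities give the Thomas process.
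\end{example}

\begin{example}
The choice $\xi=\mathbb Z^d$ gives the Gaussian perturbed lattice. For $d\ge3$ it is rigid for small $t$ and deletion tolerant for large $t$ \cite{PS}. The theorems cover both regimes.
\end{example}

\begin{example}
Condition \ref{cond:ric} holds on every connected Lie group with an invariant metric and on every connected homogeneous Riemannian manifold, including hyperbolic space. By volume comparison, $B_R(o)$ can be covered by $e^{C(1+R)}$ unit balls. Proposition \ref{pr:growth} therefore applies whenever $\sup_x\EE\,\xi(B_1(x))^2<\infty$.
\end{example}

\subsection{Cox centres and exceptional values}\label{sec:5.2}

We now show that Theorem \ref{th:markov} cannot be improved. The idea is to hide a random phase in oscillations of the intensity at higher and higher frequencies. At a critical value of $t$, the phase can still be read off exactly, yet changing it requires only a finite amount of transport.

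\begin{theorem}\label{th:example}
Let $d\ge1$, and let $\{\tau_m\}\subset(0,\infty)$ be a finite or countable set. There is a Cox process $\xi$ in $\RR^d$, with intensity between $\frac12$ and $\frac32$, such that $\cW_t\ne\cD_t$ for every $t\in\{\tau_m\}$. At these values, $H_t$ has two different Markovian self-adjoint extensions and, in particular, is not essentially self-adjoint.
\end{theorem}

\begin{proof}
Partition $\NN$ into infinite sets $N_m$, and write $m(n)=m$ if $n\in N_m$. Let $\vartheta$ be a Schwartz function with $\|\vartheta\|_{L^2}=1$ whose Fourier transform is supported in the unit ball. For numbers $\ell_n\ge1$, put
\[
\varrho_n(y):=\ell_n^{-d/2}\,\vartheta(y/\ell_n)\,e^{3\ri ny_1}.
\]
The Fourier transform of $\varrho_n$ is supported in the unit ball around $(3n,0,\dots,0)$, so these functions are orthonormal. Let $\kappa_n$ be the Schwartz function with $P_{\tau_{m(n)}}\kappa_n=\varrho_n$. Estimating the $L^1$-norm of its Fourier transform gives
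\[
\|\kappa_n\|_\infty\le C\,\ell_n^{-d/2}\exp\bigl(\tau_{m(n)}(3n+1)^2\bigr).
\]
Choose $\ell_n$ so large that $\|\kappa_n\|_\infty\le2^{-n-1}$.

Let $S=(S_m)$ be independent uniform points of the circle $\mathbb T=\RR/2\pi\mathbb Z$. Given $S$, let $\xi$ be a Poisson process with intensity
\[
\lambda:=1+\sum_n\operatorname{Re}\bigl(e^{\ri S_{m(n)}}\kappa_n\bigr)\in\bigl[\tfrac12,\tfrac32\bigr].
\]
Fix $m$ and put $t=\tau_m$. Given $S$, the configuration $\gamma_t$ is Poisson with intensity $\lambda_t=P_t\lambda\in[\frac12,\frac32]$. In particular, Condition \ref{cond:mom} holds with $T=\infty$.

\smallskip
\textit{The phase $S_m$ is a function of $\gamma_t$.} Comparing Fourier supports, we see that $\int\bar\varrho_n\lambda_t\,\rd y=\frac12e^{\ri S_m}$ for $n\in N_m$. Let $a_k$ be twice the average of $\bar\varrho_n$ over the first $k$ elements of $N_m$. Given $S$, the variable $\langle a_k,\gamma_t\rangle$ has mean $e^{\ri S_m}$ and variance at most $\frac32\|a_k\|_{L^2}^2=6/k$. Hence there is a measurable function $f$ with
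\[
f(\gamma_t)=\mathbf 1_{[0,\pi)}(S_m)\quad\text{a.s.}
\]
Given $(S,\xi)$, the points $Y_j$ are independent with positive densities, so $f(\gamma_t^j+\delta_y)$ is almost everywhere constant in $y$. Thus $f\in\cW_t$ and $\cE_t^+(f)=0$.

\smallskip
\textit{The function $f$ does not belong to $\cD_t$.} Let $G\in\FC$ and $\phi(S)=\EE[G(\gamma_t)\,|\,S]$. Since $G$ depends only on the points in a compact set, we may differentiate the finite-volume Poisson distribution to get
\[
\partial_{S_m}\phi=\int_{\RR^d}\EE\bigl[G(\gamma_t+\delta_y)-G(\gamma_t)\,\big|\,S\bigr]\,\partial_{S_m}\lambda_t(y)\,\rd y .
\]
The conditional expectation here is a smooth function of $y$ with compact support. Moreover,
\[
\partial_{S_m}\lambda_t=\operatorname{Re}\Bigl(\ri e^{\ri S_m}\sum_{n\in N_m}\varrho_n\Bigr)=\partial_{y_1}U,\qquad
\|U\|_{L^2}^2\le\sum_{n\ge1}(3n-1)^{-2}\le1,
\]
where $U$ is obtained by division in Fourier space. Integrate by parts, and then use the Cauchy--Schwarz inequality, the bound $\lambda_t\ge\frac12$ and Mecke's formula:
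\[
|\partial_{S_m}\phi|^2\le\int_{\RR^d}\EE\bigl[|\nabla_yG(\gamma_t+\delta_y)|^2\,\big|\,S\bigr]\,\rd y\le2\,\EE\bigl[|\nabla G|^2\,\big|\,S\bigr].
\]
Consequently, the function $\bar G(s):=\EE[G(\gamma_t)\,|\,S_m=s]$ satisfies
\[
\frac1{2\pi}\int_{\mathbb T}\bigl(\bar G(s)^2+\bar G'(s)^2\bigr)\,\rd s\le\|G\|_t^2+2\,\cE_t(G).
\]
By closure, $\bar G\in H^1(\mathbb T)$ for every $G\in\cD_t$. But $\bar f=\mathbf 1_{[0,\pi)}\notin H^1(\mathbb T)$, so $f\notin\cD_t$.
\end{proof}

\begin{remark}
In this example the clusters are single Gaussian points and the centres have bounded correlation functions, so it falls within the framework of \cite{BD3}. The semigroup generated by $H_t^+$ conserves the phase $S_m$, whereas that of the Friedrichs extension does not.
\end{remark}

\subsection{Gaussian convolutions on sequence spaces}\label{sec:5.3}

The method is not tied to configuration spaces.

\begin{proposition}
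Let $\nu$ be any Borel probability measure on $\RR^\NN$, and let $\mu_t$ be its convolution with the product of centred Gaussian laws of variance $2t$. For almost every $t>0$, the Dirichlet operator of $\mu_t$ is essentially self-adjoint on the $C_b^\infty$-functions of finitely many coordinates.
\end{proposition}

\begin{proof}
Take $\cA$ to be this class of functions. It is now invariant under $\bP_s$. Take $\cA'$ to consist of the sines and cosines of rational linear forms. Gaussian integration by parts gives $\EE|\hat H_tg|^2=\mathcal S_t(g)+\cE_t(g)/2t$, which implies \eqref{eq:meyer}, and Lemma \ref{lm:bochner} holds with $K=0$. The proofs of Lemma \ref{lm:monotone} and Theorem \ref{th:strong} then apply without change.
\end{proof}

\begin{remark}
Our arguments do not decide whether a given value of $t$ is exceptional, and they do not cover cluster distributions without a heat-kernel component. We also do not know whether the null set in Theorem \ref{th:strong} can be uncountable, or whether exceptional values can occur for stationary centres in $\RR^d$.
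\end{remark}

\appendix
\section*{Appendix}

\section{Maximality of the weak Sobolev space}\label{ap:1}

We prove Proposition \ref{pr:max}. The first step is the maximality argument for diffusion operators (cf.\ \cite[Ch.~3]{Eb}). The second converts its conclusion into differentiability in each particle. It suffices to show that every bounded $f\in\cD'$ lies in $\cW_t$ with $\cE_t^+(f)\le\cE'(f)$, because bounded functions are dense in $\cD'$ and $\cE_t^+$ is closed.

\medskip
\noindent\textit{Step 1: a weak gradient.} Consider finite sums $v=\sum_kG_k\nabla F_k$ with $F_k,G_k\in\FC$, and put
\[
\Div_tv:=\sum_k\bigl(\nabla G_k\cdot\nabla F_k-G_kH_tF_k\bigr)
=\EE\Bigl[\sum_j(\Div_jv_j+b_j\cdot v_j)\,\Big|\,\gamma_t\Bigr].
\]
Let $(T_r)$ be the semigroup of $\cE'$. It is symmetric and Markovian, and $T_r1=1$ because $H_t1=0$. Hence there is a symmetric probability measure $m_r$ on $\varGamma_X\times\varGamma_X$ with $\int A(\gamma)B(\gamma')\,\rd m_r=(A,T_rB)_t$. Define the antisymmetric function
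\[
\omega(\gamma,\gamma'):=\frac12\sum_k\bigl(G_k(\gamma)+G_k(\gamma')\bigr)\bigl(F_k(\gamma')-F_k(\gamma)\bigr).
\]
Both $\omega$ and $\omega^2$ vanish on the diagonal and are finite sums of products $A(\gamma)B(\gamma')$ with $A,B\in\FC$. Since $(T_rB-B)/r\to-H_tB$ in $L^2(\mu_t)$, applying $-H_t$ in the second variable and restricting to the diagonal gives, as $r\downarrow0$,
\[
\frac1r\int f(\gamma)\,\omega\,\rd m_r\to\EE[f\Div_tv],\qquad\frac1r\int\omega^2\,\rd m_r\to2\,\EE\,|v|^2 .
\]
By antisymmetry, $f(\gamma)$ may be replaced in the first integral by $\frac12(f(\gamma)-f(\gamma'))$. Also, $\int(f(\gamma)-f(\gamma'))^2\,\rd m_r\le2r\,\cE'(f)$. The Cauchy--Schwarz inequality yields
\[
|\EE[f\Div_tv]|^2\le\cE'(f)\,\EE\,|v|^2 .
\]
So there is a vector field $V=(V(y,\gamma))_{y\in\gamma}$ with $\EE|V|^2\le\cE'(f)$ such that, for all $v$ as above,
\begin{equation}\label{eq:weak}
\EE[f\Div_tv]=-\EE[V\cdot v].
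\end{equation}

\medskip
\noindent\textit{Step 2: one particle at a time.} Fix $t'\in(t,T)$ and $o\in X$. By (H3) and Condition \ref{cond:mom}, the measure
\[
M:=\EE\sum_jp_{t'}(x_j,o)\,\delta_{(x_j,\gamma_t^j)}
\]
on pairs $(x,\eta)\in X\times\varGamma_X$ is finite. Denote its second marginal by $M(\rd\eta)$. Let $\rho(y,\eta)$ be the mean of $p_t(x,y)/p_{t'}(x,o)$ under the conditional distribution of $x$ given $\eta$. By (H3), $\rho$ is smooth and positive in $y$, and it can be differentiated under the integral sign. For bounded $\Psi$ with compact support in $y$,
\begin{equation}\label{eq:campbell}
\EE\sum_j\Psi(Y_j,\gamma_t^j)=\iint\Psi(y,\eta)\,\rho(y,\eta)\,\rd y\,M(\rd\eta),
\end{equation}
and the same identity holds for vector-valued $\Psi$ with $\Psi\cdot b_j$ on the left and $\Psi\cdot\nabla_y\rho$ on the right.

Take open sets $U\Subset U'$ that are relatively compact in a coordinate chart. Any smooth vector field $w$ with compact support in $U$ can be written as $w=\sum_{k=1}^d\varphi_k\nabla\psi_k$, where $\varphi_k\in C_0^\infty(U)$ and the functions $\psi_k\in C_0^\infty(U')$ agree with the coordinates on $U$. Choose $\zeta\in C_0^\infty(X)$ with $\zeta\ge0$ and $\zeta=1$ on $U'$. Choose $\theta\in C_b^\infty(\RR)$ with $\theta(1)=1$ and $\theta=0$ on $[2,\infty)$. Let $G\in\FC$ be built from test functions supported outside $\overline{U'}$, and consider
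\[
v:=G\,\theta(\langle\zeta,\gamma\rangle)\sum_k\langle\varphi_k,\gamma\rangle\,\nabla\langle\psi_k,\gamma\rangle .
\]
Wherever $\theta(\langle\zeta,\gamma\rangle)\ne0$, at most one point of $\gamma$ lies in $\overline{U'}$. Hence the linear statistics in the sum can be truncated without changing $v$, so $v$ is admissible in \eqref{eq:weak}. For the same reason, the component of $v$ at $y\in\gamma$ equals $G\,\theta(\langle\zeta,\gamma\rangle)\,w(y)$. By \eqref{eq:campbell}, identity \eqref{eq:weak} becomes
\[
\int G(\eta)\,\theta(1+\langle\zeta,\eta\rangle)\int_U\Bigl(f(\eta+\delta_y)\Div(\rho w)+\rho\,V(y,\eta+\delta_y)\cdot w\Bigr)\,\rd y\,M(\rd\eta)=0 .
\]
Only configurations $\eta$ with no points in $\overline{U'}$ contribute, and on these the functions $G$ generate the whole $\sigma$-algebra. Thus the inner integral vanishes for $M$-almost all $\eta$ with no points in $\supp\zeta$.

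Now let $w$ run through a countable $C^1$-dense set, and let $(U,U',\zeta)$ run through a countable family with arbitrarily small supports around every point. Since $\rho$ is smooth and positive, we conclude that for $M$-almost all $\eta$, the function $y\mapsto f(\eta+\delta_y)$ has weak gradient $V(y,\eta+\delta_y)$ on $X\setminus\eta$. By \eqref{eq:campbell}, this gradient is locally square integrable on $X$.

If $d\ge2$, the isolated points of $\eta$ are removable, because $f$ is bounded. If $d=1$, we must exclude jumps at these points. Fix $\xi$ and all particles but two, and let $I$ be a small interval containing none of the fixed particles. Then $f$ is a symmetric function on $I\times I$ that belongs to $H^1$ on each side of the diagonal. By symmetry the two traces agree, so $f\in H^1(I\times I)$ and there are no jumps.

Finally, the weights $p_{t'}(x_j,o)$ are positive, so a property that holds for $M$-almost all $\eta$ holds a.s.\ for every $\gamma_t^j$. Hence $f\in\cW_t$ and $\cE_t^+(f)=\EE|V|^2\le\cE'(f)$. \qed

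\end{document}
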